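\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{\mathsf{Cov}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{{\bf An Elementary Proof of Optimal Hardness \\ for Directed Multicut}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, and independently Chekuri and Madan, proved that under the Unique Games Conjecture (UGC) the trivial $k$-approximation for {\em Directed Multicut} with $k$ pairs cannot be improved to $k-\epsilon$. We give a short, self-contained proof in two steps.
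\begin{itemize}
\item We take the product of a grid with an arbitrary directed graph $H$. If $H$ has no large independent set, the pigeonhole principle shows that every multicut of the product is large.
\item We build a suitable $H$ from a Unique Games instance, and bound its independent sets by applying Chebyshev's inequality to distance functions on a torus.
\end{itemize}
Apart from the conjecture in its plain form, only textbook analysis is used. We need no invariance principle, Gaussian isoperimetry, or general theorem on integrality gaps.
\end{abstract}

\section{Introduction}
Under the Unique Games Conjecture (UGC,~\cite{Khot02}), the approximability of many problems is determined by the integrality gap of a natural relaxation. This holds for all Max-CSPs~\cite{Raghavendra08}, and for Multiway Cut and a large class of Min-CSPs~\cite{MNRS08, EVW13}. The usual proof turns a gap instance into a dictatorship test, analyzes the test with the invariance principle, and composes it with Unique Games.

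The optimal hardness of Directed Multicut has two proofs of this kind~\cite{Lee17, CM17}, and both depend on substantial outside results. We show that these results can be avoided. Once the gap instance is separated from the long code, each can be analyzed from scratch by a short argument.

\subsection{Problems and Results}

\paragraph{Directed Multicut and Bicut.}
An instance of {\em Directed Multicut} is a directed graph with terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. We seek a smallest set of edges that meets every $s_i$-$t_i$ path for every $i$. The union of $k$ minimum cuts is within a factor $k$ of the optimum. The case of the two pairs $(s,t)$ and $(t,s)$ is called {\em $s$-$t$ Bicut}.

Saks et al.~\cite{SSZ04} showed that the integrality gap of the standard LP approaches $k$ on a $k$-dimensional grid. Lee~\cite{Lee17} turned their instance into a dictatorship test. Besides their lower bound, his proof uses Mossel's Gaussian bounds for correlated spaces~\cite{Mossel10}, which rest on the invariance principle and Borell's theorem, and the reformulation of the UGC by Khot and Regev~\cite{KR08}. Chekuri and Madan~\cite{CM17} obtained the same hardness by expressing the problem as a Min-CSP, proving that two LP relaxations are equivalent, and applying~\cite{SSZ04} together with the general theorem of Ene et al.~\cite{EVW13}. We give a new proof of this result, which is Theorem~1.1 of~\cite{Lee17}. The length-bounded and firefighter problems of that paper are not treated here.

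\begin{thm}[\cite{Lee17, CM17}]
\label{thm:multicut}
Fix an integer $k\ge 2$ and $\epsilon>0$. If the UGC holds, then finding a $(k-\epsilon)$-approximation for Directed Multicut with $k$ pairs is NP-hard, even in unweighted graphs.
\end{thm}

\begin{cor}[\cite{Lee17, CM17}]
\label{cor:bicut}
Fix $\epsilon>0$. If the UGC holds, then finding a $(2-\epsilon)$-approximation for $s$-$t$ Bicut is NP-hard.
\end{cor}

OpenAI recently announced a proof of the UGC~\cite{OpenAI26a}, which would make both statements unconditional. Our argument does not rely on it.

\subsection{Techniques}
We pass through the problem of distinguishing two kinds of directed graphs $H$. In the first, about a $\frac1r$ fraction of the vertices meets every walk on $r$ vertices. In the second, every independent set is tiny.

Given $H$, we place a copy of the grid $[r]^k$ at each vertex, and require a path to follow an edge of $H$ whenever it takes a step in the grid. The product structure and its completeness analysis come from Lee's test~\cite{Lee17}. The difference is in soundness. Lee follows a grid path through a sequence of hypercubes, and uses Gaussian bounds at every step to keep the reachable set large. We instead color each vertex of $H$ by how the cut looks on its copy of the grid, including which sources reach which points. There are boundedly many colors, and a {\em single} monochromatic edge forces every copy of that color to pay the full price of a multicut of the grid. That price is $r^k-(r-1)^k$. Bollob\'as et al.~\cite{BKLO08} gave an elementary proof of this sharp form of the bound of~\cite{SSZ04} on the discrete torus, and we claim no novelty for the count.

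Hardness of the intermediate problem is a weak form of Svensson's theorem on DAG Vertex Deletion~\cite{Svensson13}, which is proved with the It Ain't Over Till It's Over theorem (see also~\cite{GL16}). We prove the weak form directly. As in~\cite{Svensson13}, which builds on Bansal and Khot~\cite{BK09}, a vertex of $H$ is a star of constraints with a long code position, and an edge shifts all coordinates cyclically. An independent set gives each leaf of a star an $\ell_\infty$ distance function on a torus. These functions have mean bounded away from zero, and they all vanish on the independent set. If the set is large, they must therefore be correlated. Their gradients have $\ell_1$ norm at most $1$, so they can be read as distributions over labels, and correlation makes the sampled labels agree.

Decoding labels from derivatives of the distance to an independent set is an idea of OpenAI's proof of Vertex Cover hardness~\cite{OpenAI26b}, which starts from Label Cover and needs a longer analysis. Our covariance bound, Lemma~\ref{lem:cov}, is a two-function variant of Austin's junta theorem for Lipschitz functions~\cite{Austin16}; truncated distance functions also appear there. Its proof follows the pattern of~\cite{KKL88, Friedgut98}, with the hypercontractive inequality replaced by a classical fourth moment count in the style of Rudin~\cite{Rudin60} and Bonami~\cite{Bonami70}.

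\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graph Terminology.}
Let $H$ be a directed graph, possibly with loops. A vertex set is {\em independent} if it spans no edge, loops included. A {\em walk on $r$ vertices} is a sequence $h_1,\dots,h_r$, with repetitions allowed, in which every $(h_j,h_{j+1})$ is an edge. Let $\ind(H)$ be the largest fraction of vertices in an independent set. Let $\hit_r(H)$ be the smallest fraction of vertices in a set that meets every walk on $r$ vertices.

Our multicut instances $G$ have no edge between two terminals. We write $\OPT(G)$ for the smallest number of non-terminal {\em vertices} that meet all $s_i$-$t_i$ paths. To pass to the edge problem, replace each non-terminal $v$ by an edge $(v^-,v^+)$, where $v^-$ inherits the incoming edges and $v^+$ the outgoing ones. A vertex multicut becomes an edge multicut of the same size. Conversely, every edge touches $v^-$ or $v^+$ for some $v$, and choosing one such $v$ for each edge of an edge multicut gives a vertex multicut. So the unweighted edge instance also has optimum $\OPT(G)$.

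\paragraph{Lipschitz Functions on the Torus.}
Let $\TT=\RR/\ZZ$. We give $\TT^R$ the uniform probability measure and the $\ell_\infty$ metric $\dist$. Call $f:\TT^R\to\RR$ {\em Lipschitz} if $|f(z)-f(z')|\le\dist(z,z')$ for all $z,z'$. Such a function has variance at most $1$ and is differentiable almost everywhere (the ones we use are piecewise affine). Differentiating in the direction $(\operatorname{sign}\partial_a f(z))_{a\in[R]}$ shows that $\sum_a|\partial_a f(z)|\le 1$. Hence the {\em influences}
\[
\Inf_a[f]:=\E|\partial_a f| \qquad\text{satisfy}\qquad \sum_{a\in[R]}\Inf_a[f]\le 1 .
\]
For $\xi\in\ZZ^R$, let $|\xi|:=\sum_a|\xi_a|$ and $\widehat f(\xi):=\E_z[f(z)e^{-2\pi i\,\xi\cdot z}]$. Integration by parts gives $\widehat{\partial_a f}(\xi)=2\pi i\,\xi_a\widehat f(\xi)$.

\begin{lem}
\label{lem:level}
For every measurable $g:\TT^R\to[-1,1]$ and integer $d\ge1$,
\[
\sum_{|\xi|\le d}|\widehat g(\xi)|^2\le 4^d\,(\E|g|)^{3/2}.
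\]
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of frequencies with $|\xi|\le d$ in one closed orthant of $\ZZ^R$. A uniformly random orthant contains a given $\xi$ with probability at least $2^{-|\xi|}$. It therefore suffices to show, for every orthant, that $A:=\sum_{\xi\in\Lambda}|\widehat g(\xi)|^2$ is at most $2^d(\E|g|)^{3/2}$.

Let $P(z):=\sum_{\xi\in\Lambda}\widehat g(\xi)e^{2\pi i\,\xi\cdot z}$. If $\zeta=\xi+\xi'$ with $\xi,\xi'\in\Lambda$, then each $\xi_a$ lies between $0$ and $\zeta_a$. So $\zeta$ has at most $\prod_a(|\zeta_a|+1)\le2^{|\zeta|}\le 4^d$ such representations. By Parseval's identity for $P^2$ and Cauchy--Schwarz,
\[
\E|P|^4=\sum_\zeta\Big|\sum_{\xi,\xi'\in\Lambda:\ \xi+\xi'=\zeta}\widehat g(\xi)\widehat g(\xi')\Big|^2\le 4^dA^2 .
\]
H\"older's inequality now gives $A=\E[g\overline P]\le\|g\|_{4/3}\|P\|_4\le(\E|g|)^{3/4}\,2^{d/2}A^{1/2}$, as required.
\end{proof}

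\begin{lem}
\label{lem:cov}
For all Lipschitz $f,g:\TT^R\to\RR$ and every integer $d\ge1$,
\[
\Cov[f,g]\le\frac1d+4^d\Big(\sum_{a}\Inf_a[f]\,\Inf_a[g]\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $q_a:=\Inf_a[f]\,\Inf_a[g]$. By Cauchy--Schwarz, $\sum_a q_a^{1/2}\le1$. We have $\Cov[f,g]\le\sum_{\xi\ne0}|\widehat f(\xi)\widehat g(\xi)|$, and since $|\xi|\le\sum_a\xi_a^2$, each term satisfies
\[
|\widehat f(\xi)\widehat g(\xi)|\le\frac1{|\xi|}\sum_a|\widehat{\partial_af}(\xi)|\,|\widehat{\partial_ag}(\xi)| .
\]
We sum over two ranges of $\xi$, using Cauchy--Schwarz in each. The derivatives take values in $[-1,1]$, so the range $|\xi|>d$ contributes at most
\[
\frac1d\sum_a\|\partial_af\|_2\|\partial_ag\|_2\le\frac1d\sum_aq_a^{1/2}\le\frac1d .
\]
By Lemma~\ref{lem:level} for $\partial_af$ and $\partial_ag$, the range $1\le|\xi|\le d$ contributes at most
\[
4^d\sum_aq_a^{3/4}\le4^d\Big(\sum_aq_a\Big)^{1/2}\Big(\sum_aq_a^{1/2}\Big)^{1/2}\le4^d\Big(\sum_aq_a\Big)^{1/2}.\qedhere
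\]
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:multicut} turns any directed graph $H$ into a multicut instance. Section~\ref{sec:ug} constructs $H$ from Unique Games and combines the two steps.

\section{Directed Multicut}
\label{sec:multicut}
Fix integers $k,r\ge2$ and a directed graph $H=(V_H,E_H)$ with $n$ vertices. Define the directed graph $G$ as follows.
\begin{itemize}
\item The vertices are the terminals $s_i,t_i$ for $i\in[k]$, and the pairs $(\alpha,h)\in[r]^k\times V_H$.
\item There is an edge from $s_i$ to $(\alpha,h)$ if $\alpha_i=1$, and from $(\alpha,h)$ to $t_i$ if $\alpha_i=r$.
\item There is an edge from $(\alpha,h)$ to $(\beta,h')$ if $\|\alpha-\beta\|_\infty=1$ and $(h,h')\in E_H$.
\end{itemize}

\paragraph{Completeness.}
Crossing the grid requires a long walk in $H$.

\begin{lem}
\label{lem:grid_complete}
$\OPT(G)\le r^k\cdot\hit_r(H)\cdot n$.
\end{lem}
\begin{proof}
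Let $X\subseteq V_H$ meet every walk on $r$ vertices. All inner vertices of an $s_i$-$t_i$ path are non-terminals. Along them, $\alpha_i$ goes from $1$ to $r$ in steps of at most $1$, so there are at least $r$ of them. Their second coordinates form a walk in $H$. Thus the path meets $[r]^k\times X$.
\end{proof}

\paragraph{Soundness.}
Let $K:=(2^k+1)^{r^k}$. This number does not depend on $H$.

\begin{lem}
\label{lem:grid_sound}
$\OPT(G)\ge k(r-1)^{k-1}\cdot(1-K\cdot\ind(H))\cdot n$.
\end{lem}
\begin{proof}
Let $C$ be a vertex multicut. The {\em color} of $h\in V_H$ is the following function $\sigma:[r]^k\to\{0,1\}^k\cup\{\bot\}$. If $(\alpha,h)\in C$, then $\sigma(\alpha)=\bot$. Otherwise $\sigma(\alpha)_i=1$ exactly when $s_i$ reaches $(\alpha,h)$ in $G\setminus C$. There are at most $K$ colors, so the independent color classes contain at most $K\cdot\ind(H)\cdot n$ vertices in total. It suffices to show that the color $\sigma$ of any other class takes the value $\bot$ at least $k(r-1)^{k-1}$ times.

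Let $(h,h')\in E_H$ have color $\sigma$ at both ends. On the points with $\sigma(\alpha)\ne\bot$, consider the map
\[
\alpha\mapsto\alpha+\sigma(\alpha).
\]
If $\alpha_i=1$, then $\sigma(\alpha)_i=1$. If $\alpha_i=r$, then $\sigma(\alpha)_i=0$, because $s_i$ does not reach $t_i$. So the image lies in $\{2,\dots,r\}^k$.

The map is also injective. Suppose that $\alpha\ne\beta$ have the same image. Then $\|\alpha-\beta\|_\infty=1$, so $G\setminus C$ has an edge from $(\alpha,h)$ to $(\beta,h')$ and an edge from $(\beta,h)$ to $(\alpha,h')$. The first gives $\sigma(\alpha)\le\sigma(\beta)$ coordinatewise, and the second gives $\sigma(\beta)\le\sigma(\alpha)$. Hence $\sigma(\alpha)=\sigma(\beta)$ and $\alpha=\beta$, a contradiction.

Therefore $\sigma$ equals $\bot$ on at least $r^k-(r-1)^k\ge k(r-1)^{k-1}$ points.
\end{proof}

The two lemmas give a gap close to $k$, provided that $r$ is large and we cannot distinguish $\hit_r(H)\approx\frac1r$ from $\ind(H)\ll\frac1K$.

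\section{Unique Games Hardness}
\label{sec:ug}

\subsection{The UGC}
A Unique Games instance $\mathcal L$ has a biregular bipartite graph $(U\cup W,E)$, a label set $[R]$, and a permutation $\pi_e$ of $[R]$ for each $e\in E$. A labeling $l:U\cup W\to[R]$ {\em satisfies} $e=(u,w)$ if $l(u)=\pi_e(l(w))$. Let $\mathsf{opt}(\mathcal L)$ be the largest fraction of edges satisfied by one labeling.

\begin{conj}[UGC~\cite{Khot02}]
For every $\eta>0$ there is an $R$ for which it is NP-hard to tell instances with label set $[R]$ and $\mathsf{opt}(\mathcal L)\ge1-\eta$ from those with $\mathsf{opt}(\mathcal L)\le\eta$.
\end{conj}

The next three subsections prove the following statement.

\begin{thm}
\label{thm:walk}
Fix an integer $r\ge3$ and $\delta\in(0,1)$. If the UGC holds, then it is NP-hard to tell directed graphs with $\hit_r(H)\le\frac1r+\frac3{r^2}$ from those with $\ind(H)\le\delta$.
\end{thm}

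\subsection{Reduction}
Set
\[
N:=r^2,\qquad d:=\lceil12N^2/\delta\rceil,\qquad\eta:=(d\,4^d)^{-2},
\]
and let $\mathcal L$ be an instance with the label set that the UGC provides for this $\eta$. A {\em star} is a sequence $\mathbf e=(e_1,\dots,e_d)$ of edges $e_j=(u,w_j)$, not necessarily distinct, with a common {\em center} $u\in U$. By regularity, a uniformly random star consists of a uniform center and $d$ independent uniform edges at that center. In particular, each $e_j$ is uniform in $E$. For a vector $x$ indexed by $[R]$, write $x\circ\pi:=(x_{\pi(1)},\dots,x_{\pi(R)})$. The graph $H$ is defined as follows.
\begin{itemize}
\item The vertices are the pairs $(\mathbf e,x)$, where $\mathbf e$ is a star and $x\in\ZZ_N^R$. We say that $(\mathbf e,x)$ {\em shows} the pairs $(w_j,x\circ\pi_{e_j})$ for $j\in[d]$.
\item There is an edge from $h$ to $h'$ (possibly $h=h'$) if, for some $w\in W$, the vertex $h$ shows a pair $(w,y)$ and $h'$ shows a pair $(w,y')$ with
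\[
y'-y\in\{r,r+1,r+2\}^R \pmod N .
\]
\end{itemize}
There are at most $|E|^dN^R$ vertices. Since $d$, $N$ and $R$ are constants, $H$ can be built in polynomial time.

\subsection{Completeness}
Let $l$ satisfy at least a $1-\eta$ fraction of $E$. The {\em phase} of a vertex $(\mathbf e,x)$ with center $u$ is $x_{l(u)}$, read as an integer in $\{0,\dots,N-1\}$. Delete each vertex whose phase is at most $r+1$ or whose star has an unsatisfied edge. The deleted fraction is at most
\[
\frac{r+2}{r^2}+d\eta\le\frac1r+\frac3{r^2}.
\]
If a remaining vertex shows $(w,y)$, then $y_{l(w)}$ equals its phase. So along an edge between remaining vertices, the phase advances by $r$, $r+1$ or $r+2$ modulo $N$. It cannot wrap around, since it would then land in $\{0,\dots,r+1\}$. A walk on $r$ remaining vertices would thus end at a phase of at least $(r+2)+(r-1)r>N$, which is impossible. This proves $\hit_r(H)\le\frac1r+\frac3{r^2}$.

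\subsection{Soundness}
Suppose that $\mathsf{opt}(\mathcal L)\le\eta$, and let $I$ be an independent set of $H$. For $z\in\TT^R$, let $\lfloor Nz\rfloor\in\ZZ_N^R$ be obtained by rounding down each coordinate of $Nz$. For $w\in W$, define
\[
S_w:=\{z\in\TT^R:\text{some vertex of $I$ shows }(w,\lfloor Nz\rfloor)\},
\qquad
f_w(z):=\min\Big(\frac1N,\ \dist(z,S_w)\Big),
\]
where $\dist(z,\emptyset)=\infty$. For $e=(u,w)\in E$, let $f_e(z):=f_w(z\circ\pi_e)$. All these functions are Lipschitz, with $\E[f_e]=\E[f_w]$ and $\Inf_{\pi_e(b)}[f_e]=\Inf_b[f_w]$. The independence of $I$ bounds their means from below, and the low value of $\mathcal L$ bounds their covariances from above.

\begin{lem}
\label{lem:mean}
For every $w\in W$, $\E[f_w]\ge\frac1{2N}$.
\end{lem}
\begin{proof}
Let $\theta:=\frac{r+1}N(1,\dots,1)$. It suffices to show that $f_w(z)+f_w(z+\theta)\ge\frac1N$ for all $z$. If this fails, the triangle inequality gives $p,p'\in S_w$ with $\dist(p+\theta,p')<\frac1N$. Modulo $N$, each coordinate of $Np'-Np$ then lies in the interval $(r,r+2)$. So $\lfloor Np'\rfloor-\lfloor Np\rfloor\in\{r,r+1,r+2\}^R$, and $I$ spans an edge, a contradiction.
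\end{proof}

\begin{lem}
\label{lem:decode}
Let $e,e'$ be independent uniform edges at a uniform $u\in U$. Then $\E_{e,e'}\Cov[f_e,f_{e'}]\le\frac2d$.
\end{lem}
\begin{proof}
Influences sum to at most $1$, so for each $w\in W$ there is a distribution $\mu_w$ on $[R]$ with $\mu_w(b)\ge\Inf_b[f_w]$ for all $b$. Label all vertices independently. Each $w\in W$ receives a sample from $\mu_w$. Each $u\in U$ picks a uniform edge $e'=(u,w')$ and a fresh sample $b$ from $\mu_{w'}$, and receives $\pi_{e'}(b)$. The expected fraction of satisfied edges is at most $\eta$, so
\[
\eta\ \ge\ \E_{e=(u,w),\,e'=(u,w')}\ \sum_a\mu_w(\pi_e^{-1}(a))\,\mu_{w'}(\pi_{e'}^{-1}(a))\ \ge\ \E_{e,e'}\sum_a\Inf_a[f_e]\,\Inf_a[f_{e'}] .
\]
By Lemma~\ref{lem:cov} and the concavity of the square root, $\E_{e,e'}\Cov[f_e,f_{e'}]\le\frac1d+4^d\sqrt\eta=\frac2d$.
\end{proof}

For a star $\mathbf e$, let $F_{\mathbf e}:=\frac1d\sum_{j=1}^df_{e_j}$. By Lemma~\ref{lem:mean}, its mean is at least $\frac1{2N}$. Expand its variance as $d^{-2}\sum_{j,j'}\Cov[f_{e_j},f_{e_{j'}}]$. The diagonal terms are at most $1$ each, and Lemma~\ref{lem:decode} applies to the others, so
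\[
\E_{\mathbf e}\Var[F_{\mathbf e}]\le\frac1d+\frac2d=\frac3d .
\]
If $(\mathbf e,\lfloor Nz\rfloor)\in I$, then $z\circ\pi_{e_j}\in S_{w_j}$ for every $j$, and hence $F_{\mathbf e}(z)=0$. For uniform $\mathbf e$ and $z$, the pair $(\mathbf e,\lfloor Nz\rfloor)$ is a uniform vertex of $H$. Applying Chebyshev's inequality for each star gives
\[
\frac{|I|}{|V_H|}\le\E_{\mathbf e}\Pr_z[F_{\mathbf e}(z)=0]\le4N^2\,\E_{\mathbf e}\Var[F_{\mathbf e}]\le\frac{12N^2}d\le\delta .
\]
Thus $\ind(H)\le\delta$, and Theorem~\ref{thm:walk} is proved.

\subsection{Final Results}

\paragraph{Directed Multicut.}
Fix $k\ge2$ and $r\ge3$. Apply Theorem~\ref{thm:walk} with $\delta=\frac1{rK}$, and build $G$ from $H$ as in Section~\ref{sec:multicut}. By Lemmas~\ref{lem:grid_complete} and~\ref{lem:grid_sound}, the UGC makes it NP-hard to tell these two cases apart.
\begin{itemize}
\item Completeness: $\OPT(G)\le r^{k-1}(1+\frac3r)\,n$.
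\item Soundness: $\OPT(G)\ge k(r-1)^{k-1}(1-\frac1r)\,n$.
\end{itemize}
The ratio of the two bounds is $k(1-\frac1r)^k/(1+\frac3r)$, which exceeds $k-\epsilon$ for large $r$. Splitting vertices as in Section~\ref{sec:prelim} gives an unweighted edge instance with the same optimum. This proves Theorem~\ref{thm:multicut}.

\paragraph{Bicut.}
Directed Multicut with two pairs reduces to Bicut in general~\cite{CM16}, and for our instances the reduction is immediate. In the edge instance with $k=2$, no edge enters a source or leaves a sink. Merge $s_1$ with $t_2$ into a vertex $s$, and $t_1$ with $s_2$ into a vertex $t$. The simple $s$-$t$ paths are then exactly the simple $s_1$-$t_1$ paths, and the simple $t$-$s$ paths are exactly the simple $s_2$-$t_2$ paths. The optimum is unchanged, which proves Corollary~\ref{cor:bicut}.

\end{document}
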